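# Universality does not imply the Ramsey property: a question of Kechris, Pestov and Todorcevic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kechris, Pestov and Todorcevic asked whether a Fraïssé order class must be Ramsey when its flow of admissible orderings is universal. Gutman and Nguyen Van Thé asked whether, failing that, there must be an extremely amenable interpolant. We answer both questions negatively, even for primitive structures in a finite relational language. We show that universality is instead equivalent to the existence of a retraction onto a Ramsey subclass, and deduce a general condition under which the first question has a positive answer. We also determine which pairs of groups arise from order expansions with universal flow.

## 1. Introduction

A *Fraïssé structure* is a countably infinite, locally finite, ultrahomogeneous structure in a countable language. Let $F$ be one, and let $F^*$ be a Fraïssé expansion of $F$ by relations. Put
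$$\mathcal K=\operatorname{Age}F,\qquad \mathcal K^*=\operatorname{Age}F^*,\qquad G=\operatorname{Aut}F,\qquad H=\operatorname{Aut}F^*.$$
We always assume that the expansion is *precompact*: each member of $\mathcal K$ has finitely many expansions in $\mathcal K^*$. It is an *order expansion* if $F^*=(F,<)$ for a single linear order $<$.

Let $X$ be the compact $G$-flow of all expansions of $F$ whose age is contained in $\mathcal K^*$. It is the orbit closure of $F^*$, and it is the completion of $G/H$. It is *universal* if every minimal $G$-flow is a factor of it.

For $E\le G$, the pair $(G,E)$ is *relatively extremely amenable* if every $G$-flow has an $E$-fixed point. An *extremely amenable interpolant* for $(G,H)$ is an extremely amenable group $E$ with $H\le E\le G$.

### Previous results

For order expansions, Kechris, Pestov and Todorcevic [KPT] proved that $X$ is universal and minimal if and only if $\mathcal K^*$ has the Ramsey and ordering properties. They asked the following.

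**Question A** [KPT, p. 174]. For an order expansion, is universality of $X$ equivalent to the Ramsey property of $\mathcal K^*$?

Nguyen Van Thé [N] proved that $X$ is universal if and only if $(G,H)$ is relatively extremely amenable, and characterized this by a relative Ramsey property for embeddings. He gave precompact expansions that have universal flow and are not Ramsey. They are not order expansions, and they have extremely amenable interpolants. He left Question A open, noting that results of Sokić give a positive answer in a number of cases.

Gutman and Nguyen Van Thé [GN] showed that $(S_\infty,\operatorname{Aut}(\mathbb Z,<))$ is relatively extremely amenable and has no extremely amenable interpolant. That pair does not come from a precompact expansion. They repeated Question A and added another.

**Question B** [GN]. For an order expansion with $X$ universal, must $(G,H)$ have an extremely amenable interpolant?

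Later work [Z, MNT, BMT] showed that a metrizable universal minimal flow $M(G)$ has a comeagre orbit, whose points have extremely amenable stabilizers. This does not control the stabilizers of the other points. To my knowledge, both questions have remained open.

### New results

**Theorem 1.** *Questions A and B have negative answers. More precisely, there is a Fraïssé structure $F$ with free amalgamation, in a language with one unary and one ternary relation, that has continuum many order expansions, with pairwise non-conjugate groups $H$, such that:*

* **(a)** *$X$ is universal;*
* **(b)** *$\mathcal K^*$ has strong amalgamation but is not Ramsey;*
* **(c)** *if $H\le E\le G$ and $(G,E)$ is relatively extremely amenable, then $E=H$. In particular, $(G,H)$ has no extremely amenable interpolant.*

*The same $F$ has an order expansion satisfying (a)–(c) with $H$ non-amenable.*

*Expansions with all these properties, and with $H$ primitive, exist for a second structure $F$, which has one binary and two ternary relations.*

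*In a relational language with finitely many symbols of each arity, there is an order expansion satisfying (a)–(c) with $H$ primitive and $M(H)$ non-metrizable.*

The simplest example is easy to describe. There are two sorts $P$ and $Q$, and each $q\in Q$ indexes a binary relation on $P$. A linear order is admissible if, for every $q$, this relation is an equivalence relation on $\{p\in P:p<q\}$.

The next theorem gives the correct replacement for the equivalence proposed in Question A. A *retraction* of $\mathcal K^*$ onto a subclass $\mathcal K'$ assigns to each $A^*\in\mathcal K^*$ a structure $rA^*\in\mathcal K'$ so that:

* $rA^*$ has the same universe and the same reduct $A\in\mathcal K$ as $A^*$;
* every embedding $A^*\to B^*$ is also an embedding $rA^*\to rB^*$;
* $r$ is the identity on $\mathcal K'$.

**Theorem 2.** *For a precompact expansion, the following are equivalent.*

1. *$X$ is universal.*
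2. *$(G,H)$ is relatively extremely amenable.*
3. *For all $A^*,B^*\in\mathcal K^*$ and $k$, there is $C\in\mathcal K$ such that every $k$-colouring of $\operatorname{Emb}(A,C)$ is constant on $b\circ\operatorname{Emb}(A^*,B^*)$ for some $b\in\operatorname{Emb}(B,C)$.*
4. *$\mathcal K^*$ retracts onto a Ramsey subclass.*
5. *$\mathcal K^*$ retracts onto a Ramsey subclass with the expansion property relative to $\mathcal K$.*

The equivalence of (1) and (2) is [N, Theorem 1]. The existence of a subclass as in (5), without the retraction, follows from [N, Theorems 2 and 4]. Condition (3) is shown to be necessary in [N, §6.2], where it is suspected not to be sufficient.

An *orbital* of $G$ is an orbit on ordered pairs of distinct points, viewed as a digraph.

**Theorem 3.** *Let $F^*=(F,<)$ be an order expansion of a relational structure $F$. Suppose that every orbital of $G$ without directed cycles is contained in $<$ or in $>$. Then the following are equivalent: $X$ is universal; $\mathcal K^*$ is Ramsey; $\mathcal K^*$ has the Ramsey and ordering properties.*

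So Question A has a positive answer whenever $F$ is relational and $G$ preserves no non-empty strict partial order. This covers all homogeneous graphs, uniform hypergraphs and metric spaces. In the first structure of Theorem 1, the only acyclic orbitals are $P\times Q$ and $Q\times P$.

A subgroup $E$ of a permutation group $\Gamma$ is *co-precompact* if each $\Gamma$-orbit of finite tuples splits into finitely many $E$-orbits. Equivalently, $U\backslash\Gamma/E$ is finite for each open subgroup $U$.

**Theorem 4.** *Allow function symbols, as in [KPT]. Up to isomorphism of pairs of topological groups, the pairs arising from order expansions with universal flow are exactly the relatively extremely amenable pairs $(G,H)$ of closed subgroups of $S_\infty$ with $H$ co-precompact in $G$.*

## 2. Preliminaries

Flows are non-empty compact Hausdorff spaces, and $G$-maps are continuous and equivariant. We write $C\to(B)^A_k$ if every $k$-colouring of $\operatorname{Emb}(A,C)$ is constant on $b\circ\operatorname{Emb}(A,B)$ for some $b\in\operatorname{Emb}(B,C)$. A class is *Ramsey* if it contains such a $C$ for all its members $A,B$ and all $k$. For ordered structures this is the usual notion.

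A class $\mathcal K'$ of expansions has the *expansion property* if for every $A\in\mathcal K$ there is $B\in\mathcal K$ such that every $\mathcal K'$-expansion of $A$ embeds in every $\mathcal K'$-expansion of $B$. For order expansions this is the *ordering property*. The class is *reasonable* if, whenever $A\subseteq B$ are in $\mathcal K$, each $\mathcal K'$-expansion of $A$ extends to one of $B$.

Besides [N, Theorem 1], we use the following known facts.

* **(F1)** A Fraïssé order class is Ramsey if and only if the automorphism group of its limit is extremely amenable [KPT, 4.7].
* **(F2)** If a Fraïssé order class is a reasonable expansion of $\mathcal K$, its limit is an expansion of the limit of $\mathcal K$ [KPT, 5.2].
* **(F3)** The class of all finite linearly ordered structures in a finite relational language is Ramsey [NR, AH].
* **(F4)** Every $G$-map from a universal minimal flow to itself is bijective [E].
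* **(F5)** There is an infinite family of finite tournaments, none of which embeds in another [He].
* **(F6)** There is a countable $\omega$-categorical structure $M$ such that every extremely amenable subgroup of $\operatorname{Aut}M$ has infinitely many orbits on $M^2$ [EHN, Theorem 1.2].
* **(F7)** A closed subgroup of $S_\infty$ with metrizable universal minimal flow has a co-precompact extremely amenable subgroup [Z, BMT].

We also need the standard coinduction argument.

**Lemma 5.** *Let $\Gamma,J$ be subgroups of $S_\infty$, let $V\le\Gamma$ be open, and let $\varphi:V\to J$ be a continuous homomorphism. For $E\le\Gamma$, let $E^\varphi$ be the closure of $\varphi(E\cap V)$ in $J$.*

* **(i)** *If $(\Gamma,E)$ is relatively extremely amenable, so is $(J,E^\varphi)$.*
* **(ii)** *If $\varphi$ has dense image, each of the following passes from $\Gamma$ to $J$: extreme amenability, amenability, and having a co-precompact extremely amenable subgroup.*

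*Proof.* Given a $J$-flow $Y$, put
$$Z=\{f\in Y^\Gamma: f(vx)=\varphi(v)f(x)\text{ for all }v\in V,\ x\in\Gamma\},\qquad (gf)(x)=f(xg).$$
The space $Z$ is non-empty and compact. The action is continuous, since for fixed $x$ and for $g$ near $g_0$ we have $f(xg)=\varphi(xgg_0^{-1}x^{-1})f(xg_0)$. Evaluation at $1$ is a $V$-equivariant map $Z\to Y$. Pushing forward fixed points or invariant measures proves (i) and the first two cases of (ii).

Now let $E\le\Gamma$ be co-precompact and extremely amenable. The first case, applied to $E\cap V\to E^\varphi$, shows that $E^\varphi$ is extremely amenable. Let $U\le J$ be open and put $U'=\varphi^{-1}(U)$. Two elements of $V$ in the same $(U',E)$ double coset lie in the same $(U',E\cap V)$ double coset. Hence $V=U'S(E\cap V)$ for a finite $S\subseteq V$. By density, $J=U\varphi(V)=U\varphi(S)E^\varphi$. ∎

We say that $\Gamma$ *covers* $J$ if there is such a $\varphi$ with dense image.

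## 3. Ramsey retracts

For $x\in X$ and $a\in\operatorname{Emb}(A,F)$, let $a^*x$ be the expansion of $A$ obtained by pulling back $x$. By precompactness, $x\mapsto a^*x$ is a continuous map to a finite set. The group $G$ acts on colourings of $\operatorname{Emb}(A,F)$ by $(g\chi)(a)=\chi(g^{-1}a)$.

**Lemma 6.** *Let $I$ be finite and let $\psi:X\to I^{\operatorname{Emb}(A,F)}$ be a $G$-map. Then there is a function $t$ such that $\psi(x)(a)=t(a^*x)$ for all $x$ and $a$.*

*Proof.* Let $x_0=F^*$. The colouring $\psi(x_0)$ is $H$-fixed. By ultrahomogeneity of $F^*$, it has the form $a\mapsto t(a^*x_0)$, where $t$ is defined on all $\mathcal K^*$-expansions of $A$. The identity extends to $Gx_0$ by equivariance, and to $X$ by continuity. ∎

### Proof of Theorem 2

The implication (2)⇒(1) is in [N], and (5)⇒(4) is trivial.

**(4)⇒(3).** Take $C'\to(rB^*)^{rA^*}_k$ in the Ramsey subclass, and let $C$ be its reduct. This works because $\operatorname{Emb}(A^*,B^*)\subseteq\operatorname{Emb}(rA^*,rB^*)$.

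**(3)⇒(2).** Let $Y$ be a $G$-flow. Fix a continuous $f:Y\to\mathbb R^d$, a finite $S\subseteq H$ and $\varepsilon>0$. By compactness, it suffices to find $y\in Y$ with $\|f(hy)-f(y)\|\le3\varepsilon$ for all $h\in S$.

Choose a finite substructure $A^*\subseteq F^*$ such that $\|f(vy)-f(y)\|<\varepsilon$ for all $y\in Y$ and all $v\in G$ fixing $A$ pointwise. Fix $y_0\in Y$, and partition $f(Y)$ into finitely many sets of diameter less than $\varepsilon$. Extend each $a\in\operatorname{Emb}(A,F)$ to some $g_a\in G$, and colour $a$ by the part containing $f(g_a^{-1}y_0)$. If $g$ also extends $a$, then $g^{-1}g_a$ fixes $A$ pointwise, so $\|f(g^{-1}y_0)-f(g_a^{-1}y_0)\|<\varepsilon$.

Let $B^*\subseteq F^*$ be a finite substructure containing $A$ and all $h^{-1}A$ with $h\in S$. The inclusion of $A$ and the maps $h^{-1}|_A$ lie in $\operatorname{Emb}(A^*,B^*)$. By (3) and ultrahomogeneity, there is $g\in G$ such that $g|_A$ and all $gh^{-1}|_A$ have the same colour. Then $y=g^{-1}y_0$ is as required.

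**(1)⇒(5).** Let $Y\subseteq X$ be a minimal subflow. Every minimal flow is a factor of $X$, hence of $Y$, so $Y$ is a universal minimal flow. Take a $G$-map $\pi:X\to Y$. By (F4), $\rho=(\pi|_Y)^{-1}\pi$ is a $G$-map $X\to Y$ that is the identity on $Y$.

By minimality, all $y\in Y$ have the same age $\mathcal K'$. Lemma 6, applied to $\psi(x)(a)=a^*\rho(x)$ for each $A$, gives a map $r:\mathcal K^*\to\mathcal K'$ with
$$r(a^*x)=a^*\rho(x).$$
It is the identity on $\mathcal K'$. If $e:A^*\to B^*=b^*x$ is an embedding, then $A^*=(be)^*x$, so $rA^*=(be)^*\rho(x)=e^*(rB^*)$. Thus $r$ is a retraction.

To prove the expansion property, fix $A\in\mathcal K$. By compactness of $Y$, there is a finite substructure $B\subseteq F$ such that, for every $y\in Y$, each of the finitely many $\mathcal K'$-expansions of $A$ embeds in $y|_B$. By ultrahomogeneity of $F$ and invariance of $Y$, every $\mathcal K'$-expansion of $B$ has the form $y|_B$.

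To prove the Ramsey property, fix $A',B'\in\mathcal K'$, a point $y\in Y$ and a colouring $\chi:\operatorname{Emb}(A,F)\to[k]$. Take a $G$-map $\sigma$ from $Y$ to a minimal subflow of $\overline{G(y,\chi)}$. Its first coordinate is an automorphism of $Y$ by (F4). After precomposing with the inverse, we may assume that $\sigma(z)=(z,\psi(z))$ for all $z\in Y$. Lemma 6, applied to $\psi\rho$, shows that $\psi(y)$ is constant on $\operatorname{Emb}(A',y)$.

Choose $b\in\operatorname{Emb}(B',y)$. Since $(y,\psi(y))\in\overline{G(y,\chi)}$, there is $g\in G$ such that $gy$ agrees with $y$ on $b(B)$, and $g\chi$ agrees with $\psi(y)$ on $b\circ\operatorname{Emb}(A,B)$. Then $g^{-1}b$ embeds $B'$ in $y$, and $\chi$ is constant on $g^{-1}b\circ\operatorname{Emb}(A',B')$. So $y\to(B')^{A'}_k$. By compactness, the same holds for some finite substructure of $y$. ∎

### Proof of Theorem 3

If $\mathcal K^*$ is Ramsey, then $X$ is universal by Theorem 2, using the identity retraction. Conversely, suppose $X$ is universal, and take $r$ and $\mathcal K'$ as in the proof of (5). It suffices to show that $r$ is the identity. Since $r$ commutes with restriction, we need only check two-element structures.

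Let $x\ne y$ in $F$ and let $O=G(x,y)$. If $O$ is acyclic, the hypothesis says that the structure on $\{x,y\}$ has exactly one expansion in $\mathcal K^*$. So $r$ fixes it.

Otherwise, take a directed cycle in $O$ and a $\mathcal K'$-expansion of the structure on its vertices. In this linear order, some edge of the cycle increases and some edge decreases. As $\mathcal K'$ is hereditary, both orderings of $\{x,y\}$ lie in $\mathcal K'$. So $r$ fixes both. ∎

**Example.** Let $\mathcal K$ be the class of finite cyclic orders, and let $\mathcal K^*$ consist of these with an arbitrary linear order added. The ordering property fails, because each cyclic order is induced by some linear order. There is no acyclic orbital, so $X$ is not universal by Theorem 3.

On the other hand, cyclic orders of equal size are isomorphic. Ramsey's theorem therefore gives the relative Ramsey property *for structures* of [N, Definition 3]. That property is thus strictly weaker than the version for embeddings, as suspected in [N], even for order expansions.

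## 4. The construction

Let $\Sigma$ be a relational language with finitely many symbols of each arity. Call a relational structure *injective* if its relations hold only of tuples with distinct entries. Let $\mathcal D$ be a Fraïssé class of injective $\Sigma$-structures with strong amalgamation, and assume that **some finite injective $\Sigma$-structure is not in $\mathcal D$**. We allow empty structures.

The class of all linearly ordered members of $\mathcal D$ is a Fraïssé class. Let $J_{\mathcal D}$ be the automorphism group of its limit.

Let $\mathcal K_\Sigma$ be the class of finite sets $A=P^A\sqcup Q^A$ equipped, for each $q\in Q^A$, with an arbitrary injective $\Sigma$-structure $A_q$ on $P^A$. Formally, the language has a unary symbol $P$ and, for each $n$-ary $R\in\Sigma$, an $(n+1)$-ary symbol $R^+(q,\bar p)$. This is a free amalgamation class, and it does not depend on $\mathcal D$.

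Given a linear order $<$ on $A$, let $A[q]$ be the restriction of $A_q$ to $\{p\in P^A:p<q\}$. Define
$$\mathcal K^*_{\mathcal D}=\{(A,<):A\in\mathcal K_\Sigma,\ A[q]\in\mathcal D\text{ for all }q\in Q^A\}.$$

**Lemma 7.** *$\mathcal K^*_{\mathcal D}$ is a Fraïssé class with strong amalgamation, and it is a reasonable expansion of $\mathcal K_\Sigma$.*

*Proof.* The class is hereditary and has finitely many isomorphism types of each size. Let $B_1,B_2$ be members whose intersection is a common substructure $A$, possibly empty. Extend their orders to a linear order on $C=B_1\cup B_2$. For each $q\in Q^C$, choose $D_q\in\mathcal D$ with universe $\{p\in P^C:p<q\}$ as follows.

* If $q\in A$, take a strong amalgam of $B_1[q]$ and $B_2[q]$ over $A[q]$.
* If $q\in B_i\setminus A$, take any extension of $B_i[q]$ to this set. One exists because the limit of $\mathcal D$ is infinite.

Let the relations of $C_q$ be the unions of those of $D_q$ and those of the structures $(B_i)_q$ with $q\in B_i$. Then $C[q]=D_q$, and both $B_i$ are substructures of $C$.

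For reasonableness, let $(A,<)\in\mathcal K^*_{\mathcal D}$ and $A\subseteq B\in\mathcal K_\Sigma$. Put the new $Q$-points at the bottom of the order and the new $P$-points at the top. Then $B[q]=A[q]$ for old $q$, and $B[q]$ is empty for new $q$. Taking $A=\varnothing$ shows that every $B$ has an expansion. ∎

By (F2), the limit $F^*=(F,<)$ of $\mathcal K^*_{\mathcal D}$ is an order expansion of the limit $F$ of $\mathcal K_\Sigma$. We use $G,H,X$ for this pair and write $F=P\sqcup Q$.

**Lemma 8.** *$\mathcal K^*_{\mathcal D}$ retracts onto a hereditary Ramsey class $\mathcal R$ with joint embedding. Hence $X$ is universal.*

*Proof.* Let $\mathcal R$ consist of all ordered members of $\mathcal K_\Sigma$ in which every $Q$-point precedes every $P$-point. It is hereditary and has joint embedding. It is contained in $\mathcal K^*_{\mathcal D}$, because all the structures $A[q]$ are empty. Let $r$ move the $Q$-points before the $P$-points, keeping the order within each sort. This is a retraction onto $\mathcal R$.

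Let $A,B\in\mathcal R$. Only finitely many symbols have non-empty interpretations in $A$ or $B$. By (F3), there is an ordered structure $C$, in the language of these symbols and $P$, with $C\to(B)^A_k$. Delete from each $R^+$ all tuples not of the form $(q,\bar p)$, where $q\notin P$ and $\bar p$ is an injective tuple from $P$. Then move the $Q$-points before the $P$-points. This gives $C'\in\mathcal R$. Every embedding of $A$ or $B$ into $C$ is also an embedding into $C'$, so $C'\to(B)^A_k$.

Universality now follows from Theorem 2. ∎

**Lemma 9.** *$H$ covers $J_{\mathcal D}$.*

*Proof.* Fix $q\in Q$. By the extension property of $F^*$, the age of $(F[q],<)$ consists of all ordered members of $\mathcal D$. An isomorphism between finite substructures of $(F[q],<)$, together with $q\mapsto q$, is a partial isomorphism of $F^*$. It therefore extends to an element of the open stabilizer $H_q$.

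So $(F[q],<)$ is the Fraïssé limit of the ordered members of $\mathcal D$. Restriction is then a continuous homomorphism $H_q\to J_{\mathcal D}$ with dense image. ∎

**Lemma 10.** *If $H\le E\le G$ and $(G,E)$ is relatively extremely amenable, then $E=H$.*

*Proof.* The linear orders on $P$ form a $G$-flow, so $E$ preserves one of them. The group $H$ is transitive on increasing pairs from $P$. Hence this order is $<|_P$ or its reverse. In either case, $E$ preserves $<|_P$.

We show that $F$ and $<|_P$ determine the whole order. For $p\in P$ and $q\in Q$,
$$p<q\iff\text{every finite substructure of }F_q\text{ inside }\{p'\in P:p'\le p\}\text{ lies in }\mathcal D.\tag{1}$$
The forward implication holds by definition. For the converse, suppose $q<p$, and take a finite injective $N\notin\mathcal D$. Extend $\{q,p\}$ by $P$-points lying between $q$ and $p$, on which the structure indexed by $q$ is $N$. This extension lies in $\mathcal K^*_{\mathcal D}$, since it has no $P$-point below $q$. It is therefore realized in $F^*$ over $\{q,p\}$, and the right side of (1) fails.

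The extension property also gives, for $q,q'\in Q$,
$$q<q'\iff\exists p\in P\ (q<p<q').\tag{2}$$
By (1), $E$ preserves comparisons between $P$ and $Q$. By (2), it preserves the order on $Q$. So $E\le H$. ∎

## 5. Primitive examples

### Labelled trees

Let $\mathcal C$ be a hereditary class of finite injective relational structures with arbitrarily large members. A *$\mathcal C$-tree* is a finite rooted tree in which every internal node has at least two children, and the set of its children carries a member of $\mathcal C$, called its *label*. We put the root on top and write $x\wedge y$ for the lowest common ancestor of $x$ and $y$.

The leaves carry the following relations, which hold only of tuples of distinct leaves.

* $\mathsf C(z;x,y)$ holds if $z$ is not below $x\wedge y$.
* For $R$ of arity $n\ge2$, $R^T(x_1,\dots,x_n)$ holds if the $x_i$ lie at or below distinct children $c_i$ of one node, and $R(c_1,\dots,c_n)$ holds in its label.
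* For unary $R$, $R^T(x,y)$ holds if the child of $x\wedge y$ in the direction of $x$ satisfies $R$.

Let $T(\mathcal C)$ be the class of these leaf structures. A leaf structure determines its labelled tree, because the internal nodes correspond to the sets
$$Z(x,y)=\{z:\neg\mathsf C(z;x,y)\},\qquad x\ne y.$$
We therefore identify the two.

Passing to a subset of the leaves amounts to keeping only these leaves and their lowest common ancestors, and restricting each label to the children that lead to a retained leaf. Thus $T(\mathcal C)$ is hereditary, and an embedding of leaf structures induces a $\wedge$-preserving map on nodes together with embeddings of labels. If $\mathcal C$ is ordered, then $<^T$ is the lexicographic linear order on the leaves.

**Lemma 11.** *$T(\mathcal K_\Sigma)$ and $T(\mathcal K^*_{\mathcal D})$ are Fraïssé classes with strong amalgamation. The second is a reasonable order expansion of the first.*

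*Proof.* A leaf can be added to a non-empty tree in two ways.

1. It becomes a new child of an internal node $v$, whose label is extended by one point.
2. A new node is inserted immediately above a node $v$. It takes the place of $v$ in the label of the parent, if there is one. Its two children are $v$ and the new leaf.

By induction, it suffices to treat one-point extensions. Two extensions of type 1 at the same node are amalgamated by strongly amalgamating their labels. Two extensions of type 2 at the same node are amalgamated by inserting one new node above the other. Any other two extensions can be performed independently. Over the empty structure, use any two-leaf tree.

For reasonableness, apply Lemma 7 to the label in type 1, and choose any admissible order of the new label in type 2. ∎

The next proof adapts the usual argument for unlabelled trees; compare [B].

**Lemma 12.** *Let $\mathcal R$ be a hereditary Ramsey class of ordered injective relational structures, with joint embedding and arbitrarily large members. Then $T(\mathcal R)$ is Ramsey.*

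*Proof.* We show by induction on the number of leaves of $A$ that for all $B$ and $k$ there is $C\to(B)^A_k$.

Suppose $A$ is a single leaf, and use induction on $k$. If $C\to(B)^A_{k-1}$, replace each leaf of $B$ by a copy of $C$. In a $k$-colouring of the resulting tree, either one of these copies omits the last colour, or choosing a leaf of the last colour from each copy gives a monochromatic $B$.

Now let $A$ have root label $a$ and subtrees $A_i$ for $i\in a$. The induction hypothesis gives the following product statement.

> (∗) For each tree $D$ there is a tree $D'$ such that every $k$-colouring of $\prod_i\operatorname{Emb}(A_i,D')$ is constant on $\prod_i e_i\circ\operatorname{Emb}(A_i,D)$ for some embeddings $e_i:D\to D'$.

Indeed, choose $D'_1\to(D)^{A_1}_k$, treat the remaining coordinates recursively with $k^{|\operatorname{Emb}(A_1,D'_1)|}$ colours, and embed the resulting trees in a single $D'$.

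For $c\in\mathcal R$ with $|c|\ge2$, let $c(D)$ be the tree with root label $c$ and all subtrees equal to $D$. Choose $b\in\mathcal R$ into which $a$ and all labels of $B$ embed. Let $b^0$ be a single leaf and put $b^{n+1}=b(b^n)$. Then $B$ embeds in $b^h$, where $h$ is its height. Call the image of the root of $A$ under an embedding the *top* of that embedding.

*Claim 1. For each $n$ there is $C_n$ such that every $k$-colouring of $\operatorname{Emb}(A,C_n)$ admits a copy of $b^n$ in which the colour of an embedding depends only on its top.*

Take $C_0=b^0$. Given $C_n$, choose $c\to(b)^a_k$ in $\mathcal R$ and let $s=|\operatorname{Emb}(a,c)|$. Put $D_0=C_n$, obtain $D_{j+1}$ from $D_j$ by (∗), and let $C_{n+1}=c(D_s)$.

An embedding of $A$ whose top is the root consists of some $\alpha\in\operatorname{Emb}(a,c)$ together with an embedding of each $A_i$ in the subtree at $\alpha(i)$. Treat the $s$ maps $\alpha$ in turn. At each step, use (∗) to shrink the subtrees from copies of $D_{j+1}$ to copies of $D_j$, so that all embeddings over $\alpha$ have one colour. Subtrees outside the range of $\alpha$ are shrunk arbitrarily.

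We obtain a copy of $c(C_n)$ in which the colour of an embedding with top at the root depends only on $\alpha$. By the choice of $c$, this colour is constant on a copy of $b(C_n)$ with the same root. Every other embedding of $A$ lies within one subtree. Shrinking each subtree to a suitable copy of $b^n$ proves the claim.

*Claim 2. If the internal nodes of $b^{h_1+\dots+h_k}$ are $k$-coloured, then for some $j$ there is a copy of $b^{h_j}$ whose internal nodes all have colour $j$.*

This is trivial if some $h_j=0$. Otherwise, let $j$ be the colour of the root, and apply induction to each subtree with $h_j$ decreased by one. Either some subtree gives the conclusion for another colour, or every subtree contains a copy of $b^{h_j-1}$ in colour $j$. In the second case, these copies and the root form the required copy of $b^{h_j}$.

Apply Claim 1 with $n=kh$, and colour each internal node of the resulting copy by the colour of the embeddings with that top. Claim 2 then shows that $C_{kh}\to(B)^A_k$. ∎

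Let $\widehat F^*=(\widehat F,<)$ be the limit of $T(\mathcal K^*_{\mathcal D})$. By (F2), $\widehat F$ is the limit of $T(\mathcal K_\Sigma)$. Write $\widehat G,\widehat H,\widehat X$ for the associated groups and flow.

**Proposition 13.** *The flow $\widehat X$ is universal. The group $\widehat H$ is primitive and covers $H$. If $\widehat H\le E\le\widehat G$ and $(\widehat G,E)$ is relatively extremely amenable, then $E=\widehat H$.*

*Proof.* **Universality.** Apply the retraction of Lemma 8 to every label. Since embeddings of trees induce embeddings of labels, this retracts $T(\mathcal K^*_{\mathcal D})$ onto $T(\mathcal R)$. Now use Lemma 12 and Theorem 2.

**Primitivity.** There is only one one-point structure, so $\widehat H$ is transitive. Suppose an invariant equivalence relation identifies two distinct points $x,y$, and let $u\ne v$. Insert a new root above the tree on $\{u,v\}$, with a new leaf $w$. Label it so that $(w,u)$ and $(w,v)$ both have the type of $(x,y)$. Realizing this extension in $\widehat F^*$ shows that $u$ and $v$ are equivalent.

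**The structure at a node.** Call the sets $Z=Z(x,y)\subseteq\widehat F$ *nodes*. For $z,z'\in Z$, put $z\approx z'$ if $z=z'$ or $\mathsf C(w;z,z')$ holds for some $w\in Z$. In any finite subtree containing $x,y,z,z'$, this says that $z$ and $z'$ lie at or below the same child of $x\wedge y$. Hence $\approx$ is an equivalence relation, and $Z(z,z')=Z$ whenever $z\not\approx z'$.

The labels at $x\wedge y$ in these finite subtrees combine to a structure $N_Z^*$ on $Z/{\approx}$, with age contained in $\mathcal K^*_{\mathcal D}$. Its unordered reduct $N_Z$ depends only on $Z$ and $\widehat F$.

Let $A\subseteq N_Z^*$ be finite with $|A|\ge2$. Representatives of its classes form the height-one tree labelled by $A$. If $A\subseteq B\in\mathcal K^*_{\mathcal D}$, this tree extends inside $\widehat F^*$ to the height-one tree labelled by $B$. The leaves of that tree lie in distinct classes of $Z$. Smaller sets $A$ reduce to this case by amalgamation. Thus $N_Z^*$ has the extension property, and $N_Z^*\cong F^*$.

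In particular, every node equals $Z(z,z')$ for a pair $(z,z')$ of any prescribed type. So $\widehat H$ is transitive on nodes.

**Covering.** The setwise stabilizer $V$ of $Z$ in $\widehat G$ is open, since it contains the pointwise stabilizer of $\{x,y\}$. It acts on $N_Z$, giving a continuous homomorphism $\varphi:V\to\operatorname{Aut}N_Z$.

A finite partial isomorphism of $N_Z^*$ on at least two points lifts to representatives. The lift extends to an element of $\widehat H$. This element preserves $Z$, because any two inequivalent points of $Z$ determine $Z$. Hence $\varphi(\widehat H\cap V)$ is a dense subgroup of $\operatorname{Aut}N_Z^*\cong H$.

**Maximality.** Let $E$ be as in the statement. By Lemma 5(i), the pair $(\operatorname{Aut}N_Z,E^\varphi)$ is relatively extremely amenable. Since $E^\varphi\supseteq\operatorname{Aut}N_Z^*$, Lemma 10 gives equality. So any element of $E$ that stabilizes a node $Z$ preserves the order of $N_Z^*$.

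Let $g\in E$ and $x<y$, and put $Z=Z(x,y)$. Choose $h\in\widehat H$ with $hgZ=Z$. Then $hgx<hgy$, so $gx<gy$. Thus $g\in\widehat H$. ∎

## 6. Proof of Theorem 1

For every $\mathcal D$ as in Section 4, we have constructed two order expansions, the second of them primitive. Both have strong amalgamation, universal flow, and the maximality property in (c). By Lemmas 5 and 9 and Proposition 13, if $J_{\mathcal D}$ fails one of the three properties in Lemma 5(ii), then so do $H$ and $\widehat H$.

In particular, if $J_{\mathcal D}$ is not extremely amenable, (F1) gives (b). An extremely amenable interpolant would be relatively extremely amenable, and so would equal $H$ (respectively $\widehat H$). Hence none exists. It remains to choose $\mathcal D$.

### Continuum many examples

Let $\Sigma$ consist of one binary symbol $R$. Then $\mathcal K_\Sigma$ and $T(\mathcal K_\Sigma)$ have the languages stated in the theorem. For a subset $\mathcal T$ of the family in (F5), let $\mathcal D_{\mathcal T}$ consist of the finite irreflexive structures such that:

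* "$x=y$ or both $R(x,y)$ and $R(y,x)$" is an equivalence relation;
* no member of $\mathcal T$ embeds.

To amalgamate strongly, take the free amalgam and add $R$ in both directions between distinct points equivalent to a common point of the base. Any tournament in the result lies within one of the two factors.

In the ordered Fraïssé limit, take $x<y<x'$ with $x,x'$ equivalent and $y$ unrelated to both. Some automorphism maps $(x,y)$ to $(y,x')$, and so exchanges two equivalence classes. Hence $J_{\mathcal D_{\mathcal T}}$ has no fixed point in the flow of linear orders on the set of classes. It is not extremely amenable.

Distinct sets $\mathcal T$ give distinct classes $\mathcal D_{\mathcal T}$, and hence distinct expanded ages in each construction. Each resulting group has finitely many orbits on pairs, so it preserves only finitely many linear orders. If $gH_1g^{-1}=H_2$, then the image of $<_1$ under $g$ is an $H_2$-invariant order giving the same age as $<_1$. Thus each conjugacy class arises from only finitely many $\mathcal T$, and there are continuum many conjugacy classes.

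### A non-amenable example

With the same $\Sigma$, let $\mathcal D$ be the class of finite strict partial orders $\lhd$. We adapt the argument of Kechris and Sokić [KS] for the random poset. Suppose $\mu$ is a $J_{\mathcal D}$-invariant probability measure on the flow of linear extensions $\prec$ of $\lhd$.

The number $\theta=\mu(x\prec y)$ is the same for all $\lhd$-incomparable pairs with $x<y$. Take $a<b<c$ with $b$ incomparable to $a$ and $c$. If $c\lhd a$, the events $a\prec b$ and $b\prec c$ are disjoint. If $a\lhd c$, they cover the space. Both configurations occur, so $\theta=1/2$. Hence $\mu(x\prec y)=1/2$ for every incomparable pair.

It follows that if $x\lhd w$ and $y$ is incomparable to both, then
$$\mu(x\prec y\prec w)=\mu(x\prec y)-\mu(w\prec y)=0.$$
For any antichain $\{x,y,z\}$, there is $w$ with $x\lhd w$ and $z\lhd w$ that is incomparable to $y$. So $\mu(x\prec y\prec z)=0$. All six orderings of the antichain then have measure zero, a contradiction. Thus $J_{\mathcal D}$ is not amenable.

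### An example with non-metrizable universal minimal flow

Take $M$ as in (F6), and let $W=\operatorname{Sym}(\mathbb N)\wr\operatorname{Aut}M$ act on $M\times\mathbb N$. This group is closed and oligomorphic. Name each of its orbits of injective tuples by a relation. This gives an ultrahomogeneous structure with automorphism group $W$ and finitely many relations of each arity. Let $\mathcal D$ be its age.

The pointwise stabilizer of a finite set has no finite orbit outside that set, so $\mathcal D$ has strong amalgamation. It omits the one-point structure on which no relation holds. By (F2), we may regard $J_{\mathcal D}$ as a subgroup of $W$, and it is oligomorphic.

A co-precompact extremely amenable subgroup of $J_{\mathcal D}$ would have an oligomorphic extremely amenable image in $\operatorname{Aut}M$, contrary to (F6). Therefore none of $J_{\mathcal D}$, $H$ and $\widehat H$ has such a subgroup. By (F7), $M(\widehat H)$ is not metrizable. ∎

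## 7. Proof of Theorem 4

A pair arising from an order expansion is co-precompact. If its flow is universal, it is relatively extremely amenable by [N, Theorem 1].

Conversely, let $H\le G\le\operatorname{Sym}(\Omega)$ be a pair as in the statement, with $\Omega$ countably infinite. By relative extreme amenability, $H$ preserves a linear order on $\Omega$. For each $G$-orbit $O$ of non-empty injective tuples, list its $H$-orbits as $O_1,\dots,O_{m(O)}$. Define
$$F=\Omega\ \sqcup\ \bigcup_O\ O\times\{1,\dots,m(O)\}\times\{0,1\}.$$
The group $G$ acts on the triples through their first coordinate.

Give $F$ a relation for each $G$-orbit of finite tuples from $F$. Add the functions
$$\pi_j(\bar a,i,\epsilon)=a_j\quad(j\le|\bar a|),\qquad f_{O,i,\epsilon}(\bar a)=(\bar a,i,\epsilon)\quad(\bar a\in O),$$
where $\pi_j$ is unary. On all other inputs, each function returns its first argument.

The finitely generated substructures are the finite sets $F[S]$, consisting of a finite $S\subseteq\Omega$ and all triples whose tuple lies in $S$. So $F$ is locally finite. It is ultrahomogeneous because all orbits are named. Since $G$ is closed and $\Omega$ generates $F$, restriction to $\Omega$ identifies $\operatorname{Aut}F$ with $G$ as a topological group.

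Order $F$ as follows. Put $\Omega$ first, with its $H$-invariant order. Order the triples by the length of $\bar a$, then lexicographically by $\bar a$, then by $i$. Finally, for $\bar a\in O$, put
$$(\bar a,i,0)<(\bar a,i,1)\iff\bar a\in O_i.$$
This order is $H$-invariant.

An isomorphism between non-empty finite substructures of $(F,<)$ is the restriction of some $g\in G$ to some $F[S]$. If $\bar a$ enumerates $S$, the last display shows that $\bar a$ and $g\bar a$ lie in the same $H$-orbit. So the isomorphism extends to an element of $H$. Thus $(F,<)$ is ultrahomogeneous and, as $H$ is closed, $\operatorname{Aut}(F,<)=H$. Its flow is universal by [N, Theorem 1]. ∎

The finite-language examples in Theorem 1 use ternary relations. I do not know whether Question A has a counterexample in a finite binary relational language.

## References

* [AH] F. G. Abramson, L. A. Harrington, *Models without indiscernibles*, J. Symbolic Logic 43 (1978).
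* [B] M. Bodirsky, *Ramsey classes: examples and constructions*, in Surveys in Combinatorics 2015, Cambridge University Press.
* [BMT] I. Ben Yaacov, J. Melleray, T. Tsankov, *Metrizable universal minimal flows of Polish groups have a comeagre orbit*, Geom. Funct. Anal. 27 (2017); arXiv:1602.01068.
* [E] R. Ellis, *Lectures on Topological Dynamics*, Benjamin, 1969.
* [EHN] D. M. Evans, J. Hubička, J. Nešetřil, *Automorphism groups and Ramsey properties of sparse graphs*, Proc. London Math. Soc. 119 (2019); arXiv:1801.01165.
* [GN] Y. Gutman, L. Nguyen Van Thé, *On relative extreme amenability*, arXiv:1105.6221v5 (2015).
* [He] C. W. Henson, *Countable homogeneous relational structures and $\aleph_0$-categorical theories*, J. Symbolic Logic 37 (1972).
* [KPT] A. S. Kechris, V. G. Pestov, S. Todorcevic, *Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups*, Geom. Funct. Anal. 15 (2005), 106–189.
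* [KS] A. S. Kechris, M. Sokić, *Dynamical properties of the automorphism groups of the random poset and random distributive lattice*, Fund. Math. 218 (2012).
* [MNT] J. Melleray, L. Nguyen Van Thé, T. Tsankov, *Polish groups with metrizable universal minimal flows*, Int. Math. Res. Not. (2016); arXiv:1404.6167.
* [N] L. Nguyen Van Thé, *Universal flows of closed subgroups of $S_\infty$ and relative extreme amenability*, Fields Inst. Commun. 68 (2013), 229–245; arXiv:1201.1472.
* [NR] J. Nešetřil, V. Rödl, *Partitions of finite relational and set systems*, J. Combin. Theory Ser. A 22 (1977).
* [Z] A. Zucker, *Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem*, Trans. Amer. Math. Soc. 368 (2016).
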